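\documentclass[a4paper,12pt,centertags]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[a4paper,centering]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\rp}{\mathbf{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\norm}[2]{\|#1\|_{#2}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
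\title[Rough 2D Euler equation with critical noise]{Well-posedness of the rough 2D Euler equation at the critical regularity of the noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the 2D Euler equation with transport noise driven by a weakly geometric $p$-rough path, for any $p>1$. We prove existence, uniqueness, Lagrangian representation and quantitative stability for possibly unbounded vorticities of Yudovich type, when the noise vector fields have only $p$ derivatives in the H\"older--Zygmund sense, or slightly less. The exponent $p$ is optimal: for a suitable rough path and suitable vector fields, which are $C^\gamma$ for all $\gamma<p$, every bounded initial vorticity generates a continuum of bounded solutions.
\end{abstract}
\maketitle

\section{Introduction}

Transport noise is a standard model for the unresolved scales of a fluid. Rough path theory allows its time dependence to be a single irregular path, such as a sample of fractional Brownian motion. The price is spatial smoothness of the noise, and it is natural to ask how much is really needed. We address this question for the vorticity equation
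\begin{equation}\label{eq:euler}
\begin{cases}
\partial_t w+u\cdot\nabla w+\sum_{j=1}^M\sigma_j\cdot\nabla w\,\dot Z^j=0,\\
w|_{t=0}=w_0,\qquad u_t=K_{BS}*w_t,
\end{cases}
\end{equation}
on $[0,T]\times X$. Here $X$ is $\T^2=(\R/2\pi\mathbb Z)^2$ or $\R^2$, $K_{BS}$ is the Biot--Savart kernel, the $\sigma_j$ are divergence-free, and $Z$ has a weakly geometric $p$-rough path lift $\rp$.

Without noise, Yudovich proved well-posedness for bounded \cite{Y63} and mildly unbounded \cite{Y95} vorticities. Bounded vorticities with Brownian noise were treated by stochastic calculus in \cite{BFM16}, and regular solutions with rough noise in \cite{CHLN22}. Roveri and Triggiano \cite{RT24} proved existence, uniqueness, Lagrangian representation and continuous dependence for \eqref{eq:euler} when $w_0\in L^\infty(\T^2)$, $p\in[2,3)$ and $\sigma_j\in C^3$. Independently, and under the same conditions on the noise, Galeati, Leahy and Nilssen \cite{GLN25} treated $w_0\in L^1\cap L^\infty(\R^2)$, with stability in strong norms and more general kernels. For $p\ge3$ the results we know of concern linear equations. Smooth coefficients are considered in \cite{BDFT21}. Nilssen and Vean \cite{NV26} allow DiPerna--Lions drifts and noises that do not factor in time and space, and prove uniqueness when the noise has $\lfloor p\rfloor+1$ bounded derivatives.

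Here we determine the exact threshold in the H\"older--Zygmund scale. For every $p>1$, equation \eqref{eq:euler} is well posed when the $\sigma_j$ have $p$ derivatives, and uniqueness can fail for any lower exponent. We also allow unbounded vorticities, and one Osgood condition governs both the vorticity and the noise. Finally, we give an explicit modulus of continuity for the solution map, which is of H\"older type in the setting of \cite{RT24}. For rough differential equations without drift, the role of the exponent $p$ was discovered by Davie \cite{Dav08}, who proved uniqueness at the threshold and gave counterexamples below it when $p<3$. Uniqueness at the threshold for general $p$ is in \cite[Chapter 10]{FV10}. Those results concern single trajectories, not weak solutions of a PDE.

At the critical regularity no Lipschitz bound on the flow of the noise is available, so the noise cannot be removed by a change of variables. Instead we truncate all coefficients at frequency $2^n$ and prove two estimates. First, for a time of order $1/n$ the truncated flow is smooth at scale $2^{-n}$, with bounded gradient. Second, during this time \emph{every} weak solution is transported by the truncated flow up to an error $O(2^{-n})$. Uniqueness then follows from $\sum 1/n=\infty$, without doubling of variables.

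Several tools are borrowed. Local approximation along geodesics and the sewing of approximate flows come from \cite{Dav08,FV10,Bai15}. The notion of solution and the interpolation in Lemma \ref{lem:lower} come from the theory of unbounded rough drivers \cite{BG17,DGHT19}. Frequency truncation of log-Lipschitz fields is classical \cite{BCD11}, and the nonlinearity is handled as in \cite{MP94,CS24}. Without noise, uniqueness of signed solutions for Osgood drifts is due to \cite{AB08}. The counterexample uses the unmixing mechanism of \cite{Aiz78,Dep03}, realized by shears in the spirit of \cite{CCS23}.

The precise statements follow. Section \ref{sec:prel} collects preliminaries and Section \ref{sec:exist} constructs solutions. Section \ref{sec:flows} proves the two estimates above and obtains the Lagrangian flow. Section \ref{sec:uniq} gives uniqueness, stability and a Wong--Zakai theorem, and Section \ref{sec:counter} contains the counterexample.

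\subsection{Main results}
Throughout, $p>1$ and $N=\lfloor p\rfloor$. A \emph{growth function} is a nondecreasing $\Theta:[1,\infty)\to[1,\infty)$ with $\sup_q\Theta(2q)/\Theta(q)<\infty$. We set
\[
\cM(r)=\int_1^{1\vee\log_2(1/r)}\frac{dq}{q\,\Theta(q)},\qquad r\ge0,
\]
and call $\Theta$ \emph{Osgood} if $\cM(0)=\infty$. Examples are $\Theta\equiv1$ and $\Theta(q)=1+\log q$. With $\Delta_k$ the Littlewood--Paley blocks, the spaces $Y^\Theta$ and $B^\alpha_\Theta$ are defined by the norms
\[
\norm{f}{Y^\Theta}=\sup_{q\ge1}\frac{\norm{f}{L^q}}{\Theta(q)},\qquad
\norm{f}{B^\alpha_\Theta}=\sup_{k\ge0}\frac{2^{k\alpha}\norm{\Delta_kf}{\infty}}{\Theta(k+1)}.
\]
For $\Theta\equiv1$ they are $L^1\cap L^\infty$ and the H\"older--Zygmund space. The latter equals $C^\alpha$ for non-integer $\alpha$ and strictly contains $W^{\alpha,\infty}$ for integer $\alpha$. For a finite signed measure $\mu$ we put $\norm{\mu}{*}=\sup\{\pair{\mu}{f}:f\in C_b^\infty,\ \norm{f}{C^1}\le1\}$.

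Consider the linear equation and its characteristics, with summation over $j$:
\begin{gather}
\partial_tw+\dv(bw)+\dv(\sigma_jw)\dot Z^j=0,\label{eq:lin}\\
dx_t=b_t(x_t)\,dt+\sigma_j(x_t)\,d\rp^j_t.\label{eq:rde}
\end{gather}
Write $V_j=\sigma_j\cdot\nabla$, and $V_I=V_{i_1}\cdots V_{i_k}$ for a word $I=i_1\dots i_k$. Testing \eqref{eq:lin} against $f$ and inserting the result into itself produces the operators
\[
E^k_{s,t}=\sum_{|I|=k}\rp^I_{s,t}V_I,\qquad E^{\le k}_{s,t}=\sum_{i=0}^kE^i_{s,t},\qquad E_{s,t}=E^{\le N}_{s,t},
\]
where $E^0=\Id$, and the remainder
\[
w^\natural_{s,t}(f)=\pair{w_t}{f}-\pair{w_s}{E_{s,t}f}-\int_s^t\pair{w_r}{b_r\cdot\nabla f}\,dr .
\]
We write $E_{s,t}[\sigma,\rp]$ when the dependence on the data matters.

\begin{definition}\label{def:sol}
A weakly continuous path $w$ of signed measures with uniformly bounded total variation is a \emph{weak solution} of \eqref{eq:lin} if there are $\beta_0\in(p,N+1]$, $h_0>0$ and a control $\varpi$ such that
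\[
|w^\natural_{s,t}(f)|\le\varpi(s,t)^{\beta_0/p}\norm{f}{C^{\beta_0}}\qquad\text{for }f\in C_b^\infty(X),\ 0\le t-s\le h_0.
\]
A continuous path $x$ solves \eqref{eq:rde} if $\delta_{x_t}$ is a weak solution of \eqref{eq:lin}. A weak solution of \eqref{eq:euler} in $Y^\Theta$ is a weak solution of \eqref{eq:lin} with $\sup_t\norm{w_t}{Y^\Theta}<\infty$ and $b=K_{BS}*w$.
\end{definition}

\begin{remark}
In \cite{RT24} the $\sigma_j$ have the opposite sign, and $w^\natural$ is required to have finite localized $p/3$-variation in the dual of $W^{3,1}(\T^2)$. Such a solution satisfies Definition \ref{def:sol} with $\beta_0=3$, so our uniqueness class contains theirs.
\end{remark}

\begin{theorem}\label{thm:main}
Let $p>1$, let $\rp$ be a weakly geometric $p$-rough path and let $\Theta$ be an Osgood growth function. Let $\sigma_1,\dots,\sigma_M\in B^p_\Theta$ be divergence-free and $w_0\in Y^\Theta$.
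\begin{enumerate}
\item (Theorem \ref{thm:flow}) For every divergence-free Borel drift with $\sup_t\norm{b_t}{B^1_\Theta}<\infty$, equation \eqref{eq:rde} has a unique solution $\phi_t(x)$ from each $x\in X$. The maps $\phi_t$ are measure-preserving homeomorphisms.
\item (Theorems \ref{thm:exist} and \ref{thm:uniq}, Corollary \ref{cor:WZ}) Equation \eqref{eq:euler} has a unique weak solution in $Y^\Theta$. It is given by $w_t=w_0\circ\phi_t^{-1}$, where $\phi$ is the flow with drift $K_{BS}*w$, and it belongs to $C([0,T];L^q)$ for $1<q<\infty$.
\item (Theorem \ref{thm:uniq}) Let $\tilde w$ be the solution for a second such triple $(\tilde w_0,\tilde\sigma,\tilde\rp)$, and let
\begin{equation}\label{eq:delta}
\delta>\norm{w_0-\tilde w_0}{*}+\norm{\sigma-\tilde\sigma}{\infty}+\sup_{s\le t}\max_{|I|\le N}|\rp^I_{s,t}-\tilde\rp^I_{s,t}|.
\end{equation}
Then
\begin{equation}\label{eq:stab}
\cM\Big(\sup_t\norm{w_t-\tilde w_t}{*}\Big)\ge\cM(\delta)-C,
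\end{equation}
where $C$ depends only on $p,M,\Theta,T$ and on bounds for the two triples in $Y^\Theta$, $B^p_\Theta$ and $p$-variation. For $\Theta\equiv1$ this gives $\sup_t\norm{w_t-\tilde w_t}{*}\le C'\delta^{e^{-C}}$ when $\delta\le1$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:counter}
Let $p>1$ and $\Theta(q)=q^{4N+12}$. There are divergence-free vector fields $\sigma_1,\dots,\sigma_4\in B^p_\Theta(\T^2)\subset\bigcap_{\gamma<p}C^\gamma$ and a geometric $p$-rough path with the following property. For every $w_0\in L^\infty(\T^2)$, equation \eqref{eq:euler} has a continuum of bounded weak solutions.
\end{theorem}

Thus the assumption on $\sigma$ in Theorem \ref{thm:main} is optimal up to a power of a logarithm. We do not know whether the Osgood condition itself is necessary. Theorem \ref{thm:counter} concerns one particular path, and does not exclude better results for typical samples of a given process, as in \cite{BFM16}.

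\section{Preliminaries}\label{sec:prel}

\subsection{Function spaces}
Functions on $\T^2$ are viewed as periodic functions on $\R^2$, and all $C^\alpha$ norms include the supremum norm. Let $S_k=\chi(2^{-k}D)$, where $\chi$ is a smooth radial cutoff equal to $1$ near the origin. Then $\Delta_0=S_0$ and $\Delta_k=S_k-S_{k-1}$. We write
\[
f^{(k)}=S_kf,\qquad\Theta_k=\Theta(k+1),\qquad\kappa_k=(k+1)\Theta_k,
\]
and fix $\eta\in(p-N,1)$ and $\beta=N+\eta$. Thus $\beta-1<p<\beta<N+1$.

Implicit constants may depend on $p,M,\Theta,\beta_0$, on the number of derivatives involved, and on a constant $\Lambda$ which bounds the data. Any other dependence is shown by a subscript. We always assume $T\le\Lambda$, $\norm{\sigma}{B^p_\Theta}\le\Lambda$ and $\sup_t\norm{b_t}{B^1_\Theta}\lesssim1$.

For $\ell\in(0,1]$ set $\norm{f}{\alpha,\ell}=\norm{f(\ell\,\cdot)}{C^\alpha}$. These norms increase with $\ell$, and
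\begin{gather*}
\norm{f}{C^\alpha}\le\ell^{-\alpha}\norm{f}{\alpha,\ell},\qquad
\norm{fg}{\alpha,\ell}\lesssim\norm{f}{\alpha,\ell}\norm{g}{\alpha,\ell},\qquad
\norm{\nabla f}{\alpha,\ell}\lesssim\ell^{-1}\norm{f}{\alpha+1,\ell}.
\end{gather*}
For an integer $m$, we also have $\norm{f\circ F}{m,\ell}\lesssim\norm{f}{m,\ell}$ whenever $\norm{\nabla F}{m,\ell}\lesssim1$.

\begin{lemma}\label{lem:LP}
The fields $\sigma,\sigma^{(k)}$ are uniformly bounded in $C^1\cap C^{\beta-1}$, and $b_t,b_t^{(k)}$ are uniformly bounded in $C^\eta$. For $\ell=2^{-k}$ and every integer $m\ge0$,
\begin{gather}
\norm{\sigma^{(k)}}{m,\ell}+\norm{\nabla\sigma^{(k)}}{m,\ell}\lesssim1,\qquad
\norm{\sigma-\sigma^{(k)}}{\beta-1,\ell}+\norm{\Delta_{k+1}\sigma}{m,\ell}\lesssim\ell^p\Theta_k,\label{eq:LP1}\\
\max_{i\le N}\norm{\nabla^i\sigma^{(k)}}{m,\ell}\lesssim\kappa_k,\qquad
\norm{\nabla^{N+1}\sigma^{(k)}}{m,\ell}\lesssim\ell^{p-N-1}\Theta_k,\label{eq:LP2}\\
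\norm{b_t-b_t^{(k)}}{\infty}\lesssim\ell\,\Theta_k,\qquad\norm{\nabla b_t^{(k)}}{m,\ell}\lesssim\kappa_k.\label{eq:LP3}
\end{gather}
Moreover, $\norm{K_{BS}*g}{B^1_\Theta}\lesssim\norm{g}{Y^\Theta}$.
\end{lemma}

\begin{proof}
The doubling condition gives $\Theta(q')\lesssim(q'/q)^C\Theta(q)$ for $q'\ge q$. The bounds on $\sigma$ and $b$ then follow by summing Bernstein's inequality $\norm{\nabla^j\Delta_if}{\alpha,\ell}\lesssim2^{ij}(1+2^i\ell)^\alpha\norm{\Delta_if}{\infty}$ over $i$. For the last claim, use $\norm{\Delta_kK_{BS}*g}{\infty}\lesssim2^{-k+2k/q}\norm{g}{L^q}$ with $q=k+1$. For $k=0$ this inequality holds because $S_0K_{BS}$ is bounded.
\end{proof}

\subsection{Rough paths and a change of time}\label{sec:time}
The signature of a Lipschitz path $\zeta$ in $\R^M$ is the family $g=(g^I)_{|I|\le N}$, where $g^{i_1\dots i_k}=\int_{r_1<\dots<r_k}d\zeta^{i_1}_{r_1}\cdots d\zeta^{i_k}_{r_k}$. We use the following facts from \cite[Chapter 7]{FV10}. Signatures form a nilpotent group $G^N$ of step $N$. Concatenation of paths corresponds to the product $(g_1g_2)^I=\sum_{I=I'I''}g_1^{I'}g_2^{I''}$, and reversal to inversion. Each $g$ is the signature of a path of minimal length $\|g\|$, called a geodesic. The function $\|g_1^{-1}g_2\|$ is a distance inducing the usual topology, and $|g^I|\le\|g\|^{|I|}$.

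A control is a continuous superadditive function $\varpi(s,t)\ge0$ which vanishes for $s=t$. A weakly geometric $p$-rough path is a continuous $\rp:[0,T]\to G^N$ of finite $p$-variation. We write $\rp_{s,t}=\rp_s^{-1}\rp_t$, and $\omega_\rp(s,t)$ for the $p$-th power of the $p$-variation on $[s,t]$, which is a control. The path is geometric if it is a limit in $p$-variation of lifts of smooth, or equivalently Lipschitz, paths. The product rule in $G^N$ gives Chen's relation
\begin{equation}\label{eq:chen}
E^k_{s,t}=\sum_{i+j=k}E^i_{s,r}E^j_{r,t},\qquad k\le N.
\end{equation}

Given a control $\varpi\ge\omega_\rp$, we use $\tau(t)=t+\varpi(0,t)$ as a new time variable. Its inverse is $1$-Lipschitz. So the only change in the equations is that the drift is multiplied by the Borel function $\vartheta=(\tau^{-1})'\in[0,1]$. Unless stated otherwise, we work in the new time, and the drift in \eqref{eq:euler} is $b=\vartheta K_{BS}*w$. For an interval $[s,t]$ we always write
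\[
a=(t-s)^{1/p},\qquad\text{so that}\qquad\|\rp_{s,t}\|\le a.
\]
Given finitely many weak solutions, we may add their controls to $\varpi$. After enlarging $\Lambda$, each of them then satisfies
\begin{equation}\label{eq:normsol}
\norm{w_t}{TV}\le\Lambda,\qquad|w^\natural_{s,t}(f)|\le\Lambda a^{\beta_0}\norm{f}{C^{\beta_0}}\quad\text{for }a\le1.
\end{equation}
Indeed, for $t-s>h_0$ each term of $w^\natural_{s,t}(f)$ is bounded by a constant times $\norm{f}{C^N}$. Conversely, \eqref{eq:normsol} implies Definition \ref{def:sol} in the original time.

A Lipschitz path $z$ is \emph{admissible} if its signature $\mathbf z_{s,t}$ on each interval satisfies $\|\mathbf z_{s,t}\|\le3a$. The \emph{geodesic interpolation} of $\rp$ on a grid is the path which follows, on each cell $[s,t]$, a geodesic for $\rp_{s,t}$ at constant speed. It is admissible, and $\mathbf z_{s,t}=\rp_{s,t}$ for all grid points $s\le t$. Hence $\mathbf z_{s,t}\to\rp_{s,t}$ for all $s\le t$ as the mesh tends to zero.

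\subsection{Flows along short paths}
For a Lipschitz path $\zeta$ on $[0,1]$, let $F^k_\zeta$ be the time-one map of $dx=\sigma^{(k)}_j(x)\,d\zeta^j$.

\begin{lemma}\label{lem:local}
Let $a\le\ell=2^{-k}$ and let $\zeta$ have length at most $6a$. Put $F=F^k_\zeta$, and build the operators $E^j$ from $\sigma^{(k)}$ and the signature of $\zeta$. For all integers $m\ge0$ and $0\le j\le N$,
\begin{gather}
\norm{F-\id}{\infty}+\norm{\nabla F-\Id}{m,\ell}\lesssim a,\qquad\norm{F^{k+1}_\zeta-F}{m,\ell}\lesssim a\ell^p\Theta_k,\label{eq:loc1}\\
\norm{f\circ F-E^{\le j}f}{m,\ell}\lesssim a^{j+1}\ell^{-j}\norm{\nabla f}{m+j,\ell},\label{eq:loc2}\\
\norm{f\circ F-Ef}{\infty}\lesssim a^\beta\norm{\nabla f}{C^{\beta-1}}.\label{eq:loc3}
\end{gather}
If $\zeta'$ has the same signature and length at most $6a$, then
\begin{equation}\label{eq:loc4}
\norm{F^k_{\zeta'}-F}{\infty}\lesssim a^\beta,\qquad\norm{\nabla F^k_{\zeta'}-\nabla F}{m,\ell}\lesssim\Theta_ka^p(a/\ell)^{N+1-p}.
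\end{equation}
\end{lemma}

\begin{proof}
In the variable $y=x/\ell$, the vector fields are $\sigma_j^{(k)}(\ell y)$ and the driver has length at most $6a/\ell\le6$. By \eqref{eq:LP1}, these fields are bounded and their derivatives of positive order are $O(\ell)$. Replacing $k$ by $k+1$ changes them by $O(\ell^p\Theta_k)$ in every $C^m$. Differentiating the equation and applying Gr\"onwall's lemma gives \eqref{eq:loc1}, also for the flow $F_r$ at intermediate times.

Let now $V_j=\sigma^{(k)}_j\cdot\nabla$. By repeated use of the chain rule,
\begin{equation}\label{eq:taylor}
f\circ F-E^{\le j}f=\sum_{|I|=j+1}\int_{r_1<\dots<r_{j+1}}(V_If)\circ F_{r_1}\,d\zeta^{i_1}_{r_1}\cdots d\zeta^{i_{j+1}}_{r_{j+1}}.
\end{equation}
Since $\norm{V_If}{m,\ell}\lesssim\ell^{-j}\norm{\nabla f}{m+j,\ell}$, we obtain \eqref{eq:loc2}. For \eqref{eq:loc3}, take $j=N-1$ and subtract $E^Nf$. The integrand becomes $(V_If)\circ F_{r_1}-V_If$, which is $O(a^\eta\norm{\nabla f}{C^{\beta-1}})$.

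The function $E\,\id$ is the same for $\zeta$ and $\zeta'$, so \eqref{eq:loc3} gives the first bound in \eqref{eq:loc4}. For the second, differentiate \eqref{eq:taylor} with $f=\id$ and $j=N$. It suffices to show that
\[
\norm{\nabla V_I\id}{m,\ell}\lesssim\ell^{p-N-1}\Theta_k\qquad\text{for }|I|=N+1.
\]
This function is a sum of products of $N+1$ derivatives of $\sigma^{(k)}$, whose orders add up to $N+1$. If one factor carries all the derivatives, use \eqref{eq:LP1} and \eqref{eq:LP2}. Otherwise \eqref{eq:LP2} bounds the product by $C\kappa_k^{N+1}$. This is $O(\ell^{p-N-1})$, because $\kappa_k$ grows polynomially in $k$.
\end{proof}

\section{Existence of solutions}\label{sec:exist}

In this section $\Theta$ is any growth function, not necessarily Osgood.

\subsection{A priori estimates}
Fix $n\ge0$ and an admissible path $z$. Let $\phi_{s,t}$ be the flow of the ordinary differential equation
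\begin{equation}\label{eq:ode}
\dot x_t=b^{(n)}_t(x_t)+\sigma^{(n)}_j(x_t)\dot z^j_t.
\end{equation}
For $0<t-s\le1$ define
\[
k=\min\{n,\lfloor\log_2(1/a)\rfloor\},\qquad\ell=2^{-k},\qquad\mu_{s,t}=F^k_\zeta,
\]
where $\zeta$ is a geodesic for $\mathbf z_{s,t}$. Note that $a\le\ell$, and that $\ell<2a$ if $k<n$.

Let $r$ be the midpoint of $[s,t]$. Then $\mu_{r,t}\circ\mu_{s,r}=F^{k'}_{\zeta'}$, where $\zeta'$ has signature $\mathbf z_{s,t}$ and length at most $6a$. Here $k'\in\{k,k+1\}$, and $k'=k+1$ only if $\ell<2a$. Therefore \eqref{eq:loc1} and \eqref{eq:loc4} give
\begin{equation}\label{eq:almost}
\begin{aligned}
\norm{\mu_{r,t}\circ\mu_{s,r}-\mu_{s,t}}{\infty}&\lesssim a^\beta,\\
\norm{\nabla(\mu_{r,t}\circ\mu_{s,r}-\mu_{s,t})}{m,\ell}&\lesssim\Theta_na^p(a/\ell)^{N+1-p}.
\end{aligned}
\end{equation}
The geodesic has the same increment $z_{s,t}$ as $z$, and length $O_z(t-s)$. Hence, as $t-s\to0$, we have in every $C^m$
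\begin{equation}\label{eq:inf}
\begin{aligned}
\mu_{s,t}-\id&=\sigma^{(n)}_jz^j_{s,t}+O_{n,z}((t-s)^2),\\
\phi_{s,t}-\id&=\sigma^{(n)}_jz^j_{s,t}+\int_s^tb_r^{(n)}\,dr+O_{n,z}((t-s)^2).
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:davie}
For $t-s\le1$, every solution of \eqref{eq:ode} satisfies
\begin{gather}
|x_t-\mu_{s,t}(x_s)|\lesssim t-s,\qquad|x_t-x_s|\lesssim a,\label{eq:dav1}\\
\Big|f(x_t)-E_{s,t}[\sigma^{(n)},\mathbf z]f(x_s)-\int_s^t(b^{(n)}_r\cdot\nabla f)(x_r)\,dr\Big|\lesssim a^\beta\norm{\nabla f}{C^{\beta-1}}.\label{eq:dav2}
\end{gather}
\end{proposition}

\begin{proof}
Put $R_{s,t}=x_t-\mu_{s,t}(x_s)-\int_s^tb^{(n)}_r(x_r)\,dr$, and let $\rho(h)$ be the supremum of $|R_{s,t}|/h$ over intervals of length $h$. With $r$ the midpoint and $y=\mu_{s,r}(x_s)$,
\[
R_{s,t}=R_{s,r}+R_{r,t}+\big[(\mu_{r,t}-\id)(x_r)-(\mu_{r,t}-\id)(y)\big]+\big[\mu_{r,t}(y)-\mu_{s,t}(x_s)\big].
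\]
By \eqref{eq:loc1}, the first bracket is at most $Ca(|R_{s,r}|+t-s)$. By \eqref{eq:almost}, the second is $O(a^\beta)$. Since $\beta<p+1$,
\[
\rho(h)\le(1+Ch^{1/p})\rho(h/2)+Ch^{\beta/p-1}.
\]
Moreover $\rho(h)\to0$ as $h\to0$, by \eqref{eq:inf}. Iterating gives $|R_{s,t}|\lesssim a^\beta$, and \eqref{eq:dav1} follows.

As $\nabla f$ is $\eta$-H\"older and $p+\eta\ge\beta$, we deduce
\[
f(x_t)=f(\mu_{s,t}(x_s))+\int_s^t(b_r^{(n)}\cdot\nabla f)(x_r)\,dr+O(a^\beta\norm{\nabla f}{C^{\beta-1}}).
\]
By \eqref{eq:loc3}, this is \eqref{eq:dav2} with $\sigma^{(k)}$ in place of $\sigma^{(n)}$. If $k<n$, the bound in $C^{\beta-1}$ gives $\norm{\sigma^{(n)}-\sigma^{(k)}}{C^{i-1}}\lesssim a^{\beta-i}$ for $1\le i\le N$. So exchanging the two fields changes each $E^i_{s,t}f$ by $O(a^\beta\norm{\nabla f}{C^{\beta-1}})$.
\end{proof}

\subsection{Existence}
Given $n$, an admissible $z$ and $w_0\in Y^\Theta$, consider the regularized problem
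\begin{equation}\label{eq:reg}
\dot\phi_t(x)=\vartheta(t)\int_X K_{BS}^{(n)}(\phi_t(x)-\phi_t(y))w_0(y)\,dy+\sigma_j^{(n)}(\phi_t(x))\dot z^j_t,\qquad\phi_0=\id.
\end{equation}
The kernel $K^{(n)}_{BS}$ is bounded and Lipschitz, so Picard iteration gives a unique global solution. It is the flow of a smooth divergence-free field. Hence $w_t=w_0\circ\phi_t^{-1}$ has the same $L^q$ norms as $w_0$, and $\phi$ is the flow of \eqref{eq:ode} with $b=\vartheta K_{BS}*w$.

\begin{theorem}\label{thm:exist}
Let $n_i\to\infty$, and let $z^i$ be admissible paths with $\mathbf z^i_{s,t}\to\rp_{s,t}$ for all $s\le t$. Suppose that $w_0^i\to w_0$ weakly in $L^1$ and $\norm{w_0^i}{Y^\Theta}\le\Lambda$. Then a subsequence of the corresponding solutions $w^i$ of \eqref{eq:reg} converges weakly in $L^1$, at every time, to a weak solution $w$ of \eqref{eq:euler}. It satisfies
\begin{equation}\label{eq:univ}
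\norm{w_t}{Y^\Theta}\le\Lambda,\qquad|w^\natural_{s,t}(f)|\lesssim a^\beta\norm{f}{C^\beta}\quad\text{for }a\le1.
\end{equation}
In particular, taking geodesic interpolations, such a solution exists for every $w_0\in Y^\Theta$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:LP}, the drifts $b^i=\vartheta K_{BS}*w^i$ are bounded in $B^1_\Theta$, so Proposition \ref{prop:davie} applies uniformly in $i$. The family $\{w_0^i\}$ is tight by the Dunford--Pettis theorem, and the flows move points by a bounded distance. Thus $\{w^i_t\}$ is tight and bounded in $L^2$, hence relatively weakly compact in $L^1$. Also $\norm{w^i_t-w^i_s}{*}\lesssim a$. A diagonal argument gives a subsequence which converges weakly in $L^1$ at every time, and the first bound in \eqref{eq:univ} passes to the limit.

For each $t$, the fields $S_{n_i}b^i_t$ are bounded in $C^\eta$ and converge in distributions to $\vartheta(t)K_{BS}*w_t$. So they converge locally uniformly. Moreover $\sigma^{(n_i)}\to\sigma$ in $C^{N-1}$. Integrating \eqref{eq:dav2} against $w^i_0$ and letting $i\to\infty$ gives the second bound.
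\end{proof}

\section{Lagrangian flows}\label{sec:flows}

In this section and the next we write $\eps=2^{-n}$.

\subsection{Derivatives of the truncated flow}
The next estimate is the place where the critical regularity matters. Each of the $O(n+1)$ dyadic scales between $\eps$ and $1$ contributes at most $C\Theta_n$ to the stretching rate.

\begin{proposition}\label{prop:jets}
There is $c\in(0,1]$, independent of $n$ and of the admissible path $z$, such that the flow of \eqref{eq:ode} satisfies
\[
\norm{\nabla\phi_{s,t}}{2N,\eps}\lesssim1,\qquad\norm{\phi_{s,t}-\mu_{s,t}}{2N+1,\eps}\lesssim t-s\qquad\text{for }t-s\le c/\kappa_n.
\]
\end{proposition}

\begin{proof}
We encode derivatives by matrices. Let $\mathcal P$ be the space of polynomials on $\R^2$ of degree at most $2N+1$, with a fixed norm. For a smooth map $F$ and a point $x$, let $J[F,x]$ be the linear map which sends $P\in\mathcal P$ to the Taylor polynomial of degree $2N+1$, at $v=0$, of
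\[
v\mapsto P\big(\eps^{-1}(F(x+\eps v)-F(x))\big).
\]
Then $J[\id,x]=\Id$ and $J[G\circ F,x]=J[F,x]\,J[G,F(x)]$. The entries of $J[F,x]$ are fixed polynomials in the components of $\eps^{i-1}\nabla^iF(x)$, $1\le i\le2N+1$. Conversely, these components are read off by applying $J[F,x]$ to linear polynomials.

Along a trajectory $x$ of \eqref{eq:ode}, set
\[
J_{s,t}=J[\phi_{s,t},x_s],\qquad A_{s,t}=J[\mu_{s,t},x_s],\qquad Q_{s,t}=J_{s,t}-A_{s,t}.
\]
Since $\eps\le\ell$, \eqref{eq:loc1} gives $|A_{s,t}-\Id|\lesssim a$ in the operator norm. With $r$ the midpoint and $y=\mu_{s,r}(x_s)$,
\begin{align*}
A_{s,r}A_{r,t}-A_{s,t}={}&J[\mu_{r,t}\circ\mu_{s,r},x_s]-J[\mu_{s,t},x_s]\\
&+A_{s,r}\big(J[\mu_{r,t},x_r]-J[\mu_{r,t},y]\big).
\end{align*}
The first line is bounded by \eqref{eq:almost}. By \eqref{eq:loc1} and \eqref{eq:dav1}, the second is at most $C\norm{\nabla^2\mu_{r,t}}{2N,\eps}|x_r-y|\lesssim(a/\ell)a^p$. Therefore, with $h=t-s$,
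\[
|A_{s,r}A_{r,t}-A_{s,t}|\lesssim h\,\Theta_n\,\theta(h),\qquad\theta(h):=(a/\ell)^{N+1-p}\le1.
\]
Among the lengths $h_i=2^{-i}h$, at most $pn+1$ satisfy $h_i^{1/p}>\eps$. For the others $\ell=\eps$, and $\theta(h_i)$ decays geometrically. Hence $\Theta_n\sum_{i\ge0}\theta(h_i)\lesssim\kappa_n$.

Let $q(h)$ be the supremum of $|Q_{s,t}|/h$ over all trajectories and all intervals of length $h$. From $J_{s,t}=J_{s,r}J_{r,t}$ we get
\[
Q_{s,t}=Q_{s,r}A_{r,t}+A_{s,r}Q_{r,t}+Q_{s,r}Q_{r,t}+(A_{s,r}A_{r,t}-A_{s,t}),
\]
and so
\[
q(h)\le\big(1+Ch^{1/p}+h\,q(h/2)\big)q(h/2)+C\Theta_n\theta(h).
\]
By \eqref{eq:inf} and \eqref{eq:LP3}, $q(h_{i_0})\le C\kappa_n$ for all sufficiently large $i_0$, with $C$ independent of $n$ and $z$. Let $h\le c/\kappa_n$, and suppose that $q(h_j)\le C_1\kappa_n$ for $i<j\le i_0$. Iterating the last inequality gives
\[
q(h_i)\le C_2\exp\Big(C_1\kappa_n\sum_{j\ge0}h_j\Big)\kappa_n\le C_2e^{2C_1c}\kappa_n,
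\]
where $C_2\ge\max\{C,1\}$ does not depend on $C_1$. Choose $C_1=eC_2$ and $c=1/(2C_1)$. Downward induction on $i$ then yields $q(h)\le C_1\kappa_n$. This means that
\[
\norm{\nabla\phi_{s,t}-\nabla\mu_{s,t}}{2N,\eps}\lesssim\kappa_n(t-s).
\]
Both claims follow, using \eqref{eq:loc1}, \eqref{eq:dav1} and $\eps\kappa_n\lesssim1$.
\end{proof}

\subsection{Weak solutions follow the truncated flow}
Let $w$ be a weak solution of \eqref{eq:lin} satisfying \eqref{eq:normsol}. We first expand it on test functions of limited smoothness.

\begin{lemma}\label{lem:lower}
For $0\le j\le N-1$, $g\in C^{j+\eta}$ and $a\le1$,
\[
|\pair{w_t}{g}-\pair{w_s}{E^{\le j}_{s,t}g}|\lesssim a^{j+\eta}\norm{g}{C^{j+\eta}}.
\]
\end{lemma}

\begin{proof}
Let $g_k=\Delta_kg$ and $\lambda=2^k$. Since $\sigma\in C^{N-1}$, we have $\norm{E^i_{s,t}g_k}{\infty}\lesssim(a\lambda)^i\norm{g_k}{\infty}$ for $i\le N$. If $a\lambda\ge1$, the left-hand side for $g_k$ is therefore $O((a\lambda)^j\norm{g_k}{\infty})$. If $a\lambda<1$, the equation bounds it by a constant times
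\[
\Big(\sum_{j<i\le N}(a\lambda)^i+a^p\lambda+(a\lambda)^{\beta_0}\Big)\norm{g_k}{\infty}\lesssim(a\lambda)^{j+1}\norm{g_k}{\infty}.
\]
It remains to sum over $k$, using $\norm{g_k}{\infty}\lesssim\lambda^{-j-\eta}\norm{g}{C^{j+\eta}}$. The series $\sum g_k$ converges to $g$ in $C^j$.
\end{proof}

\begin{proposition}\label{prop:dual}
Let $0<t_0-s_0\le c/\kappa_n$. Let $\phi$ be the flow of \eqref{eq:ode}, where $z$ is the geodesic interpolation of $\rp$ on the uniform grid of $[s_0,t_0]$ with mesh $h=2^{-l}(t_0-s_0)$. For all sufficiently large $l$,
\[
|\pair{w_{t_0}}{f}-\pair{w_{s_0}}{f\circ\phi_{s_0,t_0}}|\lesssim\eps\norm{f}{C^1}\qquad\text{for all }f\in C^\infty_b.
\]
\end{proposition}

\begin{proof}
Assume $\norm{f}{C^1}\le1$ and $h\le\eps^p/2$. Replacing $f$ by $f^{(n)}$ costs $O(\eps)$. Set $\psi_r=f^{(n)}\circ\phi_{r,t_0}$, so that $\psi_s=\psi_t\circ\phi_{s,t}$. By Proposition \ref{prop:jets},
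\begin{equation}\label{eq:psi}
\norm{\nabla\psi_r}{2N,\eps}\lesssim1.
\end{equation}
For grid points $s\le t$ define
\[
\bar E^i_{s,t}=E^i_{s,t}[\sigma^{(n)},\rp],\qquad H^i_{s,t}=E^i_{s,t}-\bar E^i_{s,t},\qquad\Xi_{s,t}=\sum_{i=1}^N\pair{w_s}{H^i_{s,t}\psi_t}.
\]

\emph{Step 1: a single cell.} Let $[s,t]$ be a cell of the grid. Apply \eqref{eq:normsol} and \eqref{eq:dav2} to the test function $\psi_t$, and use \eqref{eq:dav1} to replace $x_r$ by $x_s$ in the integral. With $\beta_1=\min\{\beta_0,\beta\}$, we find
\begin{align*}
\pair{w_t}{\psi_t}&=\pair{w_s}{E_{s,t}\psi_t}+\int_s^t\pair{w_r}{b_r\cdot\nabla\psi_t}\,dr+O_n(h^{\beta_1/p}),\\
\pair{w_s}{\psi_s}&=\pair{w_s}{\bar E_{s,t}\psi_t}+\int_s^t\pair{w_s}{b^{(n)}_r\cdot\nabla\psi_t}\,dr+O_n(h^{\beta_1/p}).
\end{align*}
By Lemma \ref{lem:lower} with $j=0$, we may replace $w_s$ by $w_r$ in the last integral at the cost $O_n(h^{1+\eta/p})$. Subtract the two identities, use \eqref{eq:LP3}, and sum over the cells:
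\begin{equation}\label{eq:cells}
\Big|\pair{w_{t_0}}{\psi_{t_0}}-\pair{w_{s_0}}{\psi_{s_0}}-\sum_{\text{cells}}\Xi_{s,t}\Big|\le C\eps\Theta_n(t_0-s_0)+O_n(h^{\beta_1/p-1}).
\end{equation}
The right-hand side is $O(\eps)$ for large $l$. It remains to estimate the sum.

\emph{Step 2: two bounds.} Let $s<t$ be grid points with $a\le\eps$. The operator $H^i_{s,t}$ is a sum of products of $i$ first-order operators, one of which has coefficients $\sigma_j-\sigma_j^{(n)}$. By \eqref{eq:LP1}, for $1\le i\le N$,
\begin{equation}\label{eq:H}
\norm{H^i_{s,t}g}{\beta-i,\eps}\lesssim\eps^{p+1}\Theta_n(a/\eps)^i\norm{\nabla g}{\beta-1,\eps}.
\end{equation}
Next, write
\[
\psi_s-\psi_t\circ\mu_{s,t}=\int_0^1\nabla\psi_t\big(\mu_{s,t}+\xi(\phi_{s,t}-\mu_{s,t})\big)\,d\xi\cdot(\phi_{s,t}-\mu_{s,t}).
\]
By Proposition \ref{prop:jets} and \eqref{eq:psi}, this is $O(a^p)$ in the norm $\norm{\cdot}{N+1,\eps}$. Since $a\le\eps$, the map $\mu_{s,t}$ is built from $\sigma^{(n)}$. Thus \eqref{eq:loc2} gives, for $0\le j\le N-1$,
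\begin{equation}\label{eq:psiexp}
\norm{\psi_s-\bar E^{\le j}_{s,t}\psi_t}{N+1,\eps}\lesssim a^p+a^{j+1}\eps^{-j}\lesssim\eps(a/\eps)^{j+1}.
\end{equation}

\emph{Step 3: sewing.} Let $s<r<t$ be grid points with $a\le\eps$. By \eqref{eq:chen} for $E$ and for $\bar E$,
\[
\sum_{i=1}^NH^i_{s,t}=\sum_{i=1}^N\big(E^{\le N-i}_{s,r}H^i_{r,t}+H^i_{s,r}\bar E^{\le N-i}_{r,t}\big).
\]
Consequently
\begin{align*}
\Xi_{s,t}-\Xi_{s,r}-\Xi_{r,t}={}&\sum_{i=1}^N\Big(\pair{w_s}{E^{\le N-i}_{s,r}H^i_{r,t}\psi_t}-\pair{w_r}{H^i_{r,t}\psi_t}\Big)\\
&+\sum_{i=1}^N\pair{w_s}{H^i_{s,r}(\bar E^{\le N-i}_{r,t}\psi_t-\psi_r)}.
\end{align*}
By Lemma \ref{lem:lower} and \eqref{eq:H}, the $i$-th term of the first sum is at most a constant times
\[
a^{\beta-i}\norm{H^i_{r,t}\psi_t}{C^{\beta-i}}\le(a/\eps)^{\beta-i}\norm{H^i_{r,t}\psi_t}{\beta-i,\eps}\lesssim\eps^{p+1}\Theta_n(a/\eps)^\beta.
\]
By \eqref{eq:H} and \eqref{eq:psiexp}, each term of the second sum is $O(\eps^{p+1}\Theta_n(a/\eps)^{N+1})$. Hence
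\[
|\Xi_{s,t}|\lesssim\eps^{p+1}\Theta_n,\qquad|\Xi_{s,t}-\Xi_{s,r}-\Xi_{r,t}|\lesssim\eps^{p+1}\Theta_n(a/\eps)^\beta.
\]
Take a maximal dyadic subinterval of $[s_0,t_0]$ of length at most $\eps^p$, and bisect it repeatedly down to the grid. The sum of $\Xi$ over its cells is at most
\[
C\eps^{p+1}\Theta_n\Big(1+\sum_{j\ge0}2^{j(1-\beta/p)}\Big)\lesssim\eps^{p+1}\Theta_n.
\]
There are at most $1+2(t_0-s_0)\eps^{-p}$ such subintervals. The sum in \eqref{eq:cells} is therefore $O(\eps\Theta_n(\eps^p+c/\kappa_n))=O(\eps)$.
\end{proof}

\subsection{Well-posedness of the Lagrangian equation}

\begin{theorem}\label{thm:flow}
Under the assumptions of Theorem \ref{thm:main}(1), equation \eqref{eq:rde} has a unique solution $\phi_t(x)$ from every $x\in X$, and each $\phi_t$ is a measure-preserving homeomorphism. For every finite signed measure $w_0$, the path $(\phi_t)_\#w_0$ is the only weak solution of \eqref{eq:lin} starting from $w_0$.
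\end{theorem}

\begin{proof}
Let $w,\tilde w$ be weak solutions of \eqref{eq:lin} with the same initial value, and put $d(t)=\norm{w_t-\tilde w_t}{*}$. Apply Proposition \ref{prop:dual} to both, with the same flow. As $\norm{f\circ\phi_{s,t}}{C^1}\lesssim\norm{f}{C^1}$, we obtain $d(t)\lesssim d(s)+2^{-n}$ whenever $t-s\le c/\kappa_n$. Lemma \ref{lem:osgood} applies with every $\delta>0$. Since $\cM(0)=\infty$, it gives $d\equiv0$. Taking Dirac masses, we also get uniqueness for \eqref{eq:rde}.

Let $\phi^n$ be the flow of \eqref{eq:ode} driven by geodesic interpolations $z^n$ with mesh tending to zero. If $x_n\to x$, the paths $t\mapsto\phi^n_{0,t}(x_n)$ are equicontinuous by \eqref{eq:dav1}. Every limit point satisfies \eqref{eq:dav2} with $(b,\sigma,\rp)$ in place of $(b^{(n)},\sigma^{(n)},\mathbf z)$. So it solves \eqref{eq:rde}, and by uniqueness the whole sequence converges. Hence $\phi^n_{0,t}\to\phi_t$ locally uniformly.

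The inverse of $\phi^n_{0,t}$ is the flow with drift $-b_{t-\cdot}$ and driver $z^n_{t-\cdot}$. These data satisfy the same assumptions, with limit rough path $\rp_{t-\cdot}$. So the inverses converge locally uniformly as well, and $\phi_t$ is a homeomorphism. The maps $\phi^n_{0,t}$ preserve Lebesgue measure and have uniformly bounded displacement, so $\phi_t$ preserves it too. Finally, integrating the limit form of \eqref{eq:dav2} against $w_0$ shows that $(\phi_t)_\#w_0$ is a weak solution.
\end{proof}

\section{Uniqueness of the solution}\label{sec:uniq}

\subsection{Uniqueness and stability}

\begin{theorem}\label{thm:uniq}
Under the assumptions of Theorem \ref{thm:main}, the weak solution of \eqref{eq:euler} in $Y^\Theta$ is unique, it equals $w_0\circ\phi_t^{-1}$, and \eqref{eq:stab} holds.
\end{theorem}

\begin{proof}
The representation formula follows from Theorem \ref{thm:flow}, since $K_{BS}*w$ is bounded in $B^1_\Theta$.

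Let $w,\tilde w$ be any two weak solutions, with data $(w_0,\sigma,\rp)$ and $(\tilde w_0,\tilde\sigma,\tilde\rp)$. Use a common change of time, so that both satisfy \eqref{eq:normsol} and are bounded by $\Lambda$ in $Y^\Theta$. Denote their drifts by $b,\tilde b$, and put $d(t)=\norm{w_t-\tilde w_t}{*}$. This function is continuous by Lemma \ref{lem:lower}. We may assume $\delta\le1$ in \eqref{eq:delta}, as otherwise $\cM(\delta)=0$.

Fix $n$ and an interval $[s,t]$ of length at most $c/\kappa_n$. Let $z,\tilde z$ be the geodesic interpolations of $\rp,\tilde\rp$ on a sufficiently fine dyadic grid of $[s,t]$. Let $\phi$, $\bar\phi$, $\tilde\phi$ be the flows of \eqref{eq:ode} with data $(b,\sigma,z)$, $(\tilde b,\sigma,z)$, $(\tilde b,\tilde\sigma,\tilde z)$, respectively. For $\norm{f}{C^1}\le1$, Proposition \ref{prop:dual} gives
\begin{align*}
\pair{w_t-\tilde w_t}{f}={}&\pair{w_s-\tilde w_s}{f\circ\phi_{s,t}}+\pair{\tilde w_s}{f\circ\phi_{s,t}-f\circ\bar\phi_{s,t}}\\
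&+\pair{\tilde w_s}{f\circ\bar\phi_{s,t}-f\circ\tilde\phi_{s,t}}+O(\eps).
\end{align*}
The first term is $O(d(s))$ by Proposition \ref{prop:jets}.

For the second term, differentiate $r\mapsto f\circ\phi_{r,t}\circ\bar\phi_{s,r}$. This shows that the term equals
\[
\int_s^t\pair{G_r}{b^{(n)}_r-\tilde b^{(n)}_r}\,dr,\qquad G_r=(\tilde w_s\circ\bar\phi_{s,r}^{-1})\,\nabla(f\circ\phi_{r,t}).
\]
Since $\bar\phi$ preserves measure, $\norm{G_r}{Y^\Theta}\lesssim1$. Lemma \ref{lem:LP} then gives $\norm{K_{BS}^{(n)}*G_r}{C^1}\lesssim\kappa_n$. Moving the convolution from $w_r-\tilde w_r$ onto $G_r$, we bound the second term by $C\kappa_n\int_s^td(r)\,dr$.

For the third term, put $\delta_1=\delta^{\eta/(\beta-1)}\ge\delta$. By interpolation between $C^0$ and $C^{\beta-1}$, we have $\norm{\sigma^{(n)}-\tilde\sigma^{(n)}}{C^{N-1}}\lesssim\delta_1$. Split $[s,t]$ into its maximal dyadic subintervals of length at most $h_1=\delta_1^{p/\beta}$. There are at most $2/h_1$ of them, and we may assume that their endpoints lie on the grid. On each such interval $[r,r']$, apply \eqref{eq:dav2} to the coordinate functions. Using \eqref{eq:dav1} and the $C^\eta$ bound on $\tilde b^{(n)}$, we get
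\[
\norm{\bar\phi_{r,r'}-\tilde\phi_{r,r'}}{\infty}\lesssim\delta_1+h_1^{1+\eta/p}+h_1^{\beta/p}\lesssim\delta_1.
\]
The maps $\bar\phi_{r',t}$ are uniformly Lipschitz, so a telescoping sum yields
\[
\norm{\bar\phi_{s,t}-\tilde\phi_{s,t}}{\infty}\lesssim\delta_1/h_1=\delta^\nu,\qquad\nu=\frac{\eta}{\beta-1}\Big(1-\frac p\beta\Big)\in(0,1).
\]

Altogether, $d(t)\lesssim d(s)+\eps+\delta^\nu+\kappa_n\int_s^td(r)\,dr$. By Gr\"onwall's lemma,
\[
d(t)\lesssim d(s)+2^{-n}+\delta^\nu\qquad\text{for }t-s\le c/\kappa_n.
\]
Now Lemma \ref{lem:osgood} and the inequality $\cM(\delta^\nu)\ge\cM(\delta)-\log(1/\nu)$ give \eqref{eq:stab}. So far the constant also depends on the remainders of the two solutions. If the data coincide, letting $\delta\to0$ proves uniqueness.

It follows that $w$ and $\tilde w$ are the solutions of Theorem \ref{thm:exist}, constructed after the change of time with $\varpi=\omega_\rp+\omega_{\tilde\rp}$. They satisfy \eqref{eq:univ}, with constants depending only on the data. Repeating the argument with these bounds gives the stated dependence of $C$.

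Finally, let $\Theta\equiv1$, so that $\cM(r)=\log(1\vee\log_2(1/r))$. If $\delta^{e^{-C}}<1/2$, then \eqref{eq:stab} reads $\sup d\le\delta^{e^{-C}}$. Otherwise we use the bound $d\lesssim1$.
\end{proof}

\subsection{Continuity of the solution map}

\begin{corollary}\label{cor:WZ}
Let $\Theta$ be Osgood, and let $(w_0^i,\sigma^i,\rp^i)$ be data as in Theorem \ref{thm:main}, bounded in $Y^\Theta$, $B^p_\Theta$ and $p$-variation. Suppose that $w_0^i\to w_0$ in $L^1$, and that $\sigma^i\to\sigma$ and $\rp^i_{s,t}\to\rp_{s,t}$ uniformly. Then $w^i\to w$ in $C([0,T];L^q)$ for all $1<q<\infty$.

In particular, let $Z$ be a fractional Brownian motion with Hurst parameter $H\in(1/4,1)$, and let $\sigma_j\in C^\gamma$ with $\gamma>1/H$. Then the solutions driven by the dyadic piecewise linear approximations of $Z$ converge almost surely in $C([0,T];L^q)$ to the solution driven by its canonical lift.
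\end{corollary}

\begin{proof}
If $t_i\to t$, then \eqref{eq:stab} implies that $w^i_{t_i}\to w_t$ weakly in $L^q$. Moreover $\norm{w^i_{t_i}}{L^q}=\norm{w^i_0}{L^q}\to\norm{w_t}{L^q}$, so the convergence is strong. For constant data this gives continuity in time. In general it gives uniform convergence.

For the last claim, choose $p\in(1/H,4)$ with $p\le\gamma$. The lifts of the dyadic approximations converge almost surely in $p$-variation \cite{CQ02}, so the first claim applies.
\end{proof}

\section{Non-uniqueness below the threshold}\label{sec:counter}

We prove Theorem \ref{thm:counter}, working in the original time variable. The driver consists of many small loops. Together they have small $p$-variation, but their flow turns stripes of frequency $\lambda_{k+1}$ into stripes of frequency $\lambda_k$.

\subsection{The vector fields}
Put $L=N+2$ and, for $k\ge1$,
\[
R_k=2k^{2L+2},\qquad\lambda_k=R_1\cdots R_k\ge2^k,\qquad c_k=k^2R_k\lambda_k^{-p}.
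\]
Let $\mathsf s=\sgn\sin$ and $\mathsf c=\sgn\cos$, and let $g_k$ be the mollification of $\mathsf s$ at scale $k^{-2}$. Then $|g_k|\le1$ and
\[
g_k(\cdot+\pi)=-g_k,\qquad\norm{g_k-\mathsf s}{L^1(0,2\pi)}\lesssim k^{-2},\qquad\norm{\partial^Lg_k}{\infty}\lesssim k^{2L}.
\]
Define $v(y)=\sum_{k\ge1}c_kg_k(\lambda_ky)$ and the divergence-free fields
\[
\sigma_1=e_1,\qquad\sigma_2=e_2,\qquad\sigma_3=v(x_2)e_1,\qquad\sigma_4=v(x_1)e_2.
\]
They are bounded, and for $i\ge1$
\[
\norm{\Delta_iv}{\infty}\lesssim\sum_{\lambda_k<2^i}c_k(k^2\lambda_k2^{-i})^L+\sum_{\lambda_k\ge2^i}c_k\lesssim i^{4L+4}2^{-ip}.
\]
Indeed, $k<i$ in the first sum, the second sum starts at some $k\le i$, and the $\lambda_k$ grow at least geometrically. Hence $\sigma\in B^p_\Theta$ with $\Theta(q)=q^{4N+12}$.

\begin{lemma}\label{lem:shear}
Let $k\ge2$ and $0<|A|\le\pi/\lambda_{k-1}$. There is a finite concatenation of Lipschitz loops in $\R^4$, each with trivial signature in $G^N$, whose lengths satisfy $\sum l_i^p\lesssim k^{-2}$ and whose flow for $dx=\sigma_j(x)\,d\zeta^j$ is
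\[
x\mapsto x+A\big(g_k(\lambda_kx_2)+r_k(x_2)\big)e_1,\qquad\norm{r_k}{\infty}\lesssim k^{-2}.
\]
The same holds with the two coordinates exchanged.
\end{lemma}

\begin{proof}
Let $a=\pi/\lambda_k$ and $|\alpha|\le a$. Let $\gamma_0$ be the segment with increment $\alpha e_3$ in $\R^4$, and $\theta$ the segment with increment $ae_2$. Define $\gamma_{i+1}$ by running $\theta$, then $\gamma_i$, then $\theta$ backwards, and then $\gamma_i$ backwards. The loop $\gamma_L$ has length $O(a)$. Its signature is an iterated commutator of $L+1>N$ elements of $G^N$, so it is trivial. By induction, the flow of $\gamma_i$ is the shear $x\mapsto x+\alpha D^iv(x_2)e_1$, where $Dv=v(\cdot+a)-v$.

The operator $D$ annihilates $g_j(\lambda_j\cdot)$ for $j>k$, because $\lambda_j/\lambda_k$ is even. It multiplies $g_k(\lambda_k\cdot)$ by $-2$. Since $L-p>1$, the terms with $j<k$ contribute to $D^Lv$ at most a constant times
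\[
\sum_{j<k}c_j(j^2\lambda_j/\lambda_k)^L\le c_kk^{2L}\sum_{j<k}(\lambda_j/\lambda_k)^{L-p}\lesssim c_kk^{2L}/R_k\le c_kk^{-2}.
\]
Thus $D^Lv=(-2)^Lc_k(g_k(\lambda_k\cdot)+r_k)$ with $\norm{r_k}{\infty}\lesssim k^{-2}$.

Now repeat $\gamma_L$ exactly $m=\lceil|A|/(ac_k)\rceil$ times, with $\alpha=A/(m(-2)^Lc_k)$. This produces the required shear, and $ma^p\le(R_k/c_k+1)a^p\lesssim k^{-2}$. Exchanging the coordinates amounts to using $\sigma_1,\sigma_4$ in place of $\sigma_2,\sigma_3$.
\end{proof}

\subsection{The rough path}
For $k\ge2$, let $P_k(x)=\mathsf c(\lambda_kx_1)$ if $k$ is even and $P_k(x)=\mathsf c(\lambda_kx_2)$ if $k$ is odd. Suppose that $k$ is even; the odd case is symmetric. The shears
\[
U(x)=x-\frac{\pi}{2\lambda_k}\mathsf s(\lambda_{k+1}x_2)e_1,\qquad W(x)=x+\frac{\pi}{2\lambda_{k+1}}\mathsf s(\lambda_kx_1)e_2
\]
satisfy, almost everywhere,
\[
P_k\circ U=\mathsf s(\lambda_kx_1)\,\mathsf s(\lambda_{k+1}x_2)=:Q_k,\qquad Q_k\circ W=P_{k+1}.
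\]
Lemma \ref{lem:shear}, with indices $k+1$ and $k$ respectively, provides approximations $U',W'$ of these shears. Their profiles differ from the square waves by $O(k^{-2})$ in $L^1$. Shifting the phase of a square wave by $\xi$ changes it by $O(|\xi|)$ in $L^1$. Therefore
\[
\norm{P_k\circ U'-Q_k}{L^1}+\norm{Q_k\circ W'-P_{k+1}}{L^1}\lesssim k^{-2}.
\]
Let $\zeta_k$ run first the loops for $W'$ and then those for $U'$. Its flow $\Psi_k=U'\circ W'$ preserves measure, as does $W'$, and so
\begin{equation}\label{eq:mix}
\norm{P_k\circ\Psi_k-P_{k+1}}{L^1}\lesssim k^{-2}.
\end{equation}

Let $|\zeta_k|$ be the length of $\zeta_k$, and put $\Gamma_k=\exp(|\zeta_k|\sum_j\mathrm{Lip}(\sigma_j))$. Choose $T\ge t_2>t_3>\dots>0$ such that
\begin{equation}\label{eq:times}
t_k\Gamma_k\lambda_k\le k^{-2}.
\end{equation}
Let $Z$ follow $\zeta_k$ at constant speed on $[t_{k+1},t_k]$, and vanish at $0$ and on $[t_2,T]$. Define $\rp_t$ as the signature of $Z$ on $[t_k,t]$ for any $t_k\le t$, and $\rp_0$ as the identity. This does not depend on $k$, because each loop has trivial signature.

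Enumerate all the loops, and let $l_i(s,t)$ be the length travelled within the $i$-th loop during $[s,t]$. At most two incomplete loops contribute to $\rp_{s,t}$, so
\[
\|\rp_{s,t}\|^p\le2^{p-1}\sum_il_i(s,t)^p.
\]
By Lemma \ref{lem:shear} the series converges for $[s,t]=[0,T]$, so the right-hand side is a control. Thus $\rp$ is a weakly geometric $p$-rough path.

The Lipschitz path $Z^n_t=Z_{t\vee t_n}$ has lift $\rp^n_t=\rp_{t\vee t_n}$. The increments of $\rp^n$ and $\rp$ agree on $[t_n,T]$, and $\omega_\rp(0,t_n)\to0$. Hence $\rp^n\to\rp$ in $p$-variation, and $\rp$ is geometric. Also $\|\rp^n_{s,t}\|^p\le\omega_\rp(s,t)$. So all the $Z^n$ become admissible after the change of time with $\varpi=\omega_\rp$.

\subsection{Proof of Theorem \ref{thm:counter}}
Fix $w_0\in L^\infty(\T^2)$ and $A\in\R$. Constants may now depend on both. Choose $m_n\ge n$ so large that
\[
\norm{\sigma-\sigma^{(m_n)}}{\infty}|\zeta_k|\le t_k\qquad\text{for }2\le k<n.
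\]
Let $w^n$ solve \eqref{eq:reg}, read in the original time, with truncation index $m_n$, driver $Z^n$ and initial value $w_0+AP_n$. These solutions and their velocities are uniformly bounded.

For $2\le k<n$, let $\Phi_k$ be the flow of this problem from $t_{k+1}$ to $t_k$. By Gr\"onwall's lemma and \eqref{eq:times},
\[
\norm{\Phi_k-\Psi_k}{\infty}\lesssim t_k\Gamma_k\le k^{-2}\lambda_k^{-1}.
\]
The functions $P_k\circ\Phi_k$ and $P_k\circ\Psi_k$ differ only where $\Psi_k(x)$ lies within this distance of the jump set of $P_k$. That set of points has measure $O(k^{-2})$. Together with \eqref{eq:mix}, this gives
\[
|\pair{w^n_{t_k}}{P_k}-\pair{w^n_{t_{k+1}}}{P_{k+1}}|=|\pair{w^n_{t_{k+1}}}{P_k\circ\Phi_k-P_{k+1}}|\lesssim k^{-2}.
\]
On $[0,t_n]$ the noise vanishes and points move by $O(t_n)$. The same argument then gives $|\pair{w^n_{t_n}}{P_n}-\pair{w^n_0}{P_n}|\lesssim n^{-2}$. Summing these bounds,
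\begin{equation}\label{eq:corr}
|\pair{w^n_{t_k}}{P_k}-\pair{w_0}{P_n}-4\pi^2A|\lesssim1/k\qquad\text{for }2\le k\le n.
\end{equation}

Since $P_n\to0$ weakly-$*$ in $L^\infty$, Theorem \ref{thm:exist} applies. A subsequence of $w^n$ converges weakly at every time to a bounded weak solution $w^A$ of \eqref{eq:euler} with initial value $w_0$. Letting $n\to\infty$ and then $k\to\infty$ in \eqref{eq:corr}, we obtain
\[
\lim_{k\to\infty}\pair{w^A_{t_k}}{P_k}=4\pi^2A.
\]
The solutions $w^A$, $A\in\R$, are therefore all distinct.\qed

\appendix
\section{A discrete Osgood lemma}

\begin{lemma}\label{lem:osgood}
Let $d:[0,T]\to[0,\infty)$, $\delta>0$, $c\in(0,1]$ and $C_0\ge1$. Suppose that $d(0)\le\delta$ and
\[
d(t)\le C_0\big(d(s)+2^{-n}+\delta\big)\qquad\text{for all }n\ge0\text{ and }0\le t-s\le c/\kappa_n.
\]
Then $\cM(\sup d)\ge\cM(\delta)-C$, where $C$ depends only on $c,C_0,T$ and $\Theta$.
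\end{lemma}

\begin{proof}
Fix an integer $m$ with $2^m\ge3C_0$, and set $n_i=\lfloor\log_2(1/\delta)\rfloor-im$. Starting from $s_0=0$, define $s_{i+1}=s_i+c/\kappa_{n_i}$. Stop at the first index $j$ for which $s_j\ge T$ or $n_j\le m$. Then $s_j\le T+1$. By induction, $d\le2^{-n_i}$ on $[0,s_i\wedge T]$ for all $i\le j$.

For $i<j$ and $q\in[n_{i+1},n_i]$ we have $q\ge1$ and $n_i+1\le(m+2)q$. So $\kappa_{n_i}\lesssim q\Theta(q)$, and
\[
\cM(2^{-n_i})-\cM(2^{-n_{i+1}})=\int_{n_{i+1}}^{n_i}\frac{dq}{q\Theta(q)}\lesssim s_{i+1}-s_i.
\]
Summing over $i$ and using $\cM(\delta)\le\cM(2^{-n_0})+1$, we get $\cM(2^{-n_j})\ge\cM(\delta)-C$. If $s_j\ge T$, the claim follows because $\cM$ is nonincreasing. Otherwise $\cM(2^{-n_j})\le m$, so $\cM(\delta)\le C+m$, and the claim follows because $\cM\ge0$.
\end{proof}

\end{document}
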